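\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Proposition]{prop}
\declaretheorem[name=Lemma]{lemma}
\setlist[description]{labelindent=\parindent,leftmargin=\parindent}

\newcommand\RRR{\mathbb{R}}
\newcommand\ZZZ{\mathbb{Z}}
\newcommand\XX{\mathcal{X}}
\newcommand\eps{\varepsilon}
\newcommand\wk{\succcurlyeq}

\title{Additivity in Large Worlds without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must an axiology behave additively when the population unaffected by a choice is large enough? Tarsney and Thomas showed that it must if it has a totalist or averagist value function with a differentiable penalty for inequality. I prove a limit theorem that assumes no differentiability, no continuity, and no value function. Six ordinal principles, among them Pareto, Pigou--Dalton, and invariance to the zero and unit of welfare, imply convergence to a non-trivial additive axiology for almost every background distribution on any finite set of welfare levels. The convergence is uniform over foreground populations on those levels, up to a small fraction of the background in size. None of the six principles can be dropped. In particular, the natural conjecture that every well-behaved egalitarian view becomes additive is false: there is a continuous, Paretian, strictly inequality-averse averagist view with no non-trivial additive limit at any distribution on three or more levels.
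\end{abstract}

\section{Introduction}

A great many welfare subjects are beyond our power to help or harm. An \emph{additive} axiology, which sums contributions made separately by each individual, lets us ignore them. A non-additive axiology does not: which of two options is better can depend on the `background population' that exists either way. \citet{TT} found that, when this background is very large, many non-additive axiologies nevertheless rank our options as some additive axiology would. Practical arguments that seem to need additivity may therefore be available to people who reject it.\footnote{I follow the theorem numbering of their 2020 version. They credit an informal anticipation to Carl Shulman, and point to related work on background populations and the Repugnant Conclusion, for which see \citet{SB}. Replacing a non-linear criterion by its local linear approximation is also the idea behind the local utility functions of \citet{Machina}. I know of no later strengthening of Tarsney and Thomas's limit theorems.}

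Their most general result, their Theorem 3, concerns two-factor egalitarianism. It assumes a value function of one of two specified forms, and it assumes that the measure of inequality in that function is differentiable. The second assumption is close to the conclusion, since to be differentiable is to be approximately linear under small changes. Someone who doubts that value is additive might well doubt that too. The theorem also allows the limit to be the trivial axiology, which prefers nothing to anything. It would be better to derive a non-trivial limit from ethical principles alone. One might hope for the following.

\begin{description}
\item[Universal Convergence]~\\
Every complete axiology that respects Pareto improvements, favours equalizing transfers, and depends only on the distribution of welfare converges to a non-trivial additive axiology, at least for typical background distributions.
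\end{description}

I show that this is false, even for continuous value functions (Theorem~\ref{t:false}). But it becomes true once we add a standard principle of social choice: that comparisons between populations of equal size do not depend on the zero and unit of the welfare scale. My main result (Theorem~\ref{t:main}) establishes this for a class that includes totalist, critical-level, and lexical views as well as averagist ones. It assumes neither a value function nor continuity, its limit is never trivial, and the foreground populations may grow in proportion to the background.

There are two respects in which Tarsney and Thomas's differentiability assumption gives them more. Their conclusion holds at every background distribution, whereas mine holds at almost every one; and it covers welfare levels that do not occur in the background, whereas mine does not. I show that both restrictions are unavoidable.

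Sections~\ref{s:setup} and~\ref{s:convergence} fix terms. Section~\ref{s:twofactor} removes differentiability from the two-factor theorem, and section~\ref{s:main} gives the main result. Sections~\ref{s:noise} and~\ref{s:replication} answer two objections, each with a further theorem. Section~\ref{s:limits} presents the counterexamples, and section~\ref{s:conclusion} concludes. The appendix contains the proofs.

\section{Formal setup}\label{s:setup}

Welfare levels are real numbers. As in \citet{TT}, a \emph{population} is a non-zero, finitely supported function $X\colon\RRR\to\ZZZ_+$ counting the individuals at each level. Its size is $|X|$, its average welfare is $\overline X$, and its distribution is $X/|X|$. The population with one individual, at level $w$, is $1_w$. An \emph{axiology} is a reflexive and transitive relation $\wk$ on populations, with strict part $\succ$. For any finitely supported function $h$, write
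\[
\|h\|=\sum_w|h(w)|,\qquad V_f(h)=\sum_w h(w)f(w).
\]
The additive axiology with \emph{weighting function} $f$ ranks populations by $V_f$. It is trivial just when $f=0$.

Let $W=\{w_0<w_1<\dots<w_m\}$ be any finite set of levels, with $m\ge1$. A \emph{distribution on $W$} assigns positive proportions, summing to one, to these levels. I identify such a distribution $D$ with the vector $s(D)$ whose $i$th coordinate is the proportion at or above $w_i$. The distributions on $W$ then form the open set
\[
\Omega=\{s\in\RRR^m:1>s_1>\dots>s_m>0\},
\]
and `almost every' refers to Lebesgue measure on $\Omega$. For a population $X$ supported on $W$, I abbreviate $s(X/|X|)$ to $s(X)$.

\section{Convergence}\label{s:convergence}

Only rational distributions are exactly realized by populations, so we should allow for rounding. A \emph{background type for $D$} is a set $T$ of populations supported on $W$ such that $\|Z-|Z|D\|$ is bounded for $Z\in T$, and every positive integer is within a fixed distance of the size of some member of $T$. The populations with distribution $D$ up to rounding form such a type. If $D$ is rational, so do those with distribution exactly $D$. Tarsney and Thomas's notion of convergence, applied to an additive limit and to populations supported on $W$, is this.

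\begin{description}
\item[Convergence]~\\
An axiology converges to $f$ relative to $T$ if, for all $X,Y$ supported on $W$ with $V_f(X)>V_f(Y)$, we have $X+Z\succ Y+Z$ for all sufficiently large $Z\in T$.
\end{description}

When I say that an axiology does not converge to $f$ at $D$, I mean that it fails to do so relative to every background type for $D$. The positive results use a more demanding notion.

\begin{description}
\item[Strong Convergence]~\\
An axiology converges strongly to $f$ at $D$ if, for every $\eps>0$, there is a $\delta>0$ with the following property. If $n$ is an integer, $1\le r\le\delta n$, and $A,B$ are populations supported on $W$ with $\|A-nD\|\le r$ and $\|B-nD\|\le r$, then
\[
V_f(A)-V_f(B)>\eps r\implies A\succ B.
\]
\end{description}

Taking $A=X+Z$ and $B=Y+Z$, with $r$ fixed and large, shows that strong convergence implies convergence relative to every background type for $D$. But $r$ may also grow with $n$. Given the margin $\eps$, what matters is only the ratio of background to foreground. Either kind of convergence holds \emph{in same-size comparisons} if it holds whenever the two populations compared are equally large.

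\section{Two-factor and variable value views}\label{s:twofactor}

Consider first value functions of the form
\begin{equation}\label{eq:form}
V(X)=G(|X|)\,H(X/|X|),\qquad G>0,\qquad n\Bigl(\frac{G(n+1)}{G(n)}-1\Bigr)\to\alpha\in\RRR .
\end{equation}
Let $H$ be average welfare minus a measure of inequality. Then $G(n)=n$ gives totalist two-factor egalitarianism, with $\alpha=1$, and $G(n)=1$ gives the averagist version, with $\alpha=0$. A bounded, increasing, concave $G$ also has $\alpha=0$ \citep[Lemma 2]{TT}. This gives the variable value two-factor views that Tarsney and Thomas set aside.

Suppose that raising someone's welfare never lowers $V$. Then $H$ is weakly increasing on the rational points of $\Omega$, in the coordinatewise order. Extend it to $\Omega$ by letting $H(D)$ be the supremum of its values at rational points below $D$.

\begin{restatable}{thm}{TwoFactorThm}\label{t:twofactor}
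Let $V$ have the form \eqref{eq:form}, and suppose that raising someone's welfare never lowers $V$. For every $W$, the function $H$ is differentiable at almost every $D\in\Omega$. At each such $D$, the axiology represented by $V$ converges strongly to
\[
f(w)=\alpha H(D)+\frac{d}{dt}\Big|_{t=0}H\bigl((1-t)D+t1_w\bigr).
\]
\end{restatable}

So Paretian two-factor egalitarians need not assume differentiability. This is a short step from the theorem of \citet{CC} that monotone functions of several variables are differentiable almost everywhere. It leaves the harder question untouched, however. A strictly increasing function can have derivative zero almost everywhere, so the limit may be trivial.

\section{Views without a value function}\label{s:main}

\subsection{Six principles}

The main theorem uses only the following conditions on the ranking itself.

\begin{description}
\item[Completeness] For all $X$ and $Y$, either $X\wk Y$ or $Y\wk X$.
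\item[Pareto] Raising one individual's welfare yields a better population.
\item[Pigou--Dalton] A total-preserving transfer from a better-off to a worse-off individual, which leaves the first at least as well off as the second, yields a population that is at least as good.
\item[Interval Invariance] If $|X|=|Y|$, their ranking is unchanged when every welfare level $w$ in both is replaced by $\lambda w+\mu$, where $\lambda>0$.
\item[Replication] For each positive integer $k$, $X\wk Y$ if and only if $kX\wk kY$.
\item[Size Monotonicity] For each $X$, the sequence $X,2X,3X,\dots$ is either weakly improving or weakly worsening. The direction may depend on $X$.
\end{description}

Interval Invariance is silent about populations of different sizes, so it permits a privileged zero or critical level.\footnote{In social choice theory it is known as cardinal full comparability; see \citet{Roberts}. \citet{DG} combine it with separability to obtain a joint characterization of utilitarian and leximin rules. Here separability is not assumed. For replication principles in population ethics, see \citet{BBD}.} Total, average, and critical-level utilitarianism satisfy all six principles, as do Tarsney and Thomas's mean absolute difference egalitarianism and critical level leximin. So do the following views.\footnote{These are replication-invariant versions of the rankings studied by \citet{Weymark}.}

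\begin{description}
\item[Generalized Gini Views]
\[
R_c(X)=x_0+\sum_{i\ge1}(x_i-x_{i-1})\,c(p_i),
\]
where $x_0<x_1<\cdots$ are the levels occurring in $X$, $p_i$ is the proportion of $X$ at or above $x_i$, and $c\colon[0,1]\to[0,1]$ is a convex increasing bijection.
\end{description}

We obtain further examples by taking maxima, minima, averages, and lexical combinations of generalized Gini values. The resulting rankings need not be smooth, or continuous, or representable by real numbers.

\subsection{The limit theorem}

\begin{restatable}{thm}{MainThm}\label{t:main}
Let $W$ be any finite set of two or more welfare levels.
\begin{enumerate}[label=(\alph*)]
\item Suppose that Completeness, Pareto, Pigou--Dalton, Interval Invariance, and Replication hold for comparisons between populations of equal size. Then, at almost every distribution $D$ on $W$, the axiology converges strongly in same-size comparisons to a weakly increasing, weakly concave $f$ with $f(w_1)>f(w_0)$.
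\item Suppose that all six principles hold. Then, at almost every $D$, the axiology converges strongly in all comparisons to a non-trivial additive axiology. Its weighting function is $\kappa f+\sigma$, where $f$ is as in (a), $\kappa\ge0$, and the constants $\kappa,\sigma$ are not both zero.
\end{enumerate}
\end{restatable}

Thus, in a typical large world, anyone who accepts these principles ranks options like a prioritarian, in the weak sense that allows the weighting function to level off. The function and the constants depend on $D$. If $\kappa=0$, population size takes priority in the limit, and (a) says how ties in size are broken. That case cannot arise if, among populations supported on $W$, adding someone at $w_0$ never makes things better and adding someone at $w_m$ never makes them worse.

The proof builds a measuring rod out of the ranking. Stretching everyone's welfare away from $w_0$ improves a population, and by Interval Invariance we can consistently measure differences in value by the amount of stretching that offsets them. Pigou--Dalton then says that lifting a few people from $w_0$ to $w_1$ is worth at least a proportionate amount of stretching. This keeps the derivative away from zero. Where no amount of stretching offsets a difference, the ranking is governed by the number of people at $w_0$, which is itself an additive criterion. Part (b) repeats the construction with replication in place of stretching.

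\section{Objection 1: Noisy backgrounds}\label{s:noise}

One might object that actual populations do not match a distribution up to rounding. If $n$ lives are drawn independently from $D$, the numbers at each level fluctuate by about $\sqrt n$, which dwarfs any fixed foreground. Without smoothness, those fluctuations might seem able to overturn the verdict. Typically they do not.

\begin{restatable}{thm}{SampleThm}\label{t:sample}
Suppose an axiology converges strongly to some $f_D$ at almost every $D\in\Omega$. Let $Z_n$ consist of $n$ independent draws from $D$. For almost every $D$, and all $X,Y$ supported on $W$ with $V_{f_D}(X)>V_{f_D}(Y)$,
\[
\Pr(X+Z_n\succ Y+Z_n)\to1 .
\]
The same is true with hypothesis and conclusion restricted to same-size comparisons.
\end{restatable}

\section{Objection 2: Rejecting Replication}\label{s:replication}

A second objection is that rank-discounted utilitarians, among others, reject Replication. Without it, nothing connects the rankings at different population sizes, and there need be no limit. Yet the first four principles still force approximate additivity, for most backgrounds and most sizes of foreground.

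\begin{restatable}{thm}{ScalesThm}\label{t:scales}
For every $W$ and $\eps\in(0,1)$ there is a constant $K$ with the following property. Take any axiology satisfying Completeness, Pareto, Pigou--Dalton, and Interval Invariance, and any $n$. For all but at most $K$ of the scales $r=1,2,4,\ldots\le n$, and for all but a fraction $\eps$ of the $n$-person populations $Z$ supported on $W$, there is a weakly increasing $f$ with $f(w_m)-f(w_0)=1$ such that
\[
V_f(A)-V_f(B)>\eps r\implies A\succ B
\]
for all $n$-person populations $A,B$ supported on $W$ with $\|A-Z\|\le r$ and $\|B-Z\|\le r$.
\end{restatable}

Here $f$ may depend on $Z$ and $r$. But $K$ depends neither on the axiology nor on $n$, so the proportion of exceptional scales tends to zero uniformly over all such axiologies.\footnote{That a Lipschitz function is nearly affine at most locations and scales is the principle of `quantitative differentiation'; see \citet{Dorronsoro} and \citet{LN}. I borrow the usual telescoping argument. It needs adapting because the present principles put no upper bound on the value of helping the worst off.}

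\section{Limits of the results}\label{s:limits}

\subsection{The failure of Universal Convergence}

Interval Invariance has no obvious connection with additivity, and one might suspect that it is only a convenience of the proof. But without it, convergence can fail everywhere.

\begin{restatable}{thm}{FalseThm}\label{t:false}
There is an averagist two-factor view $V(X)=\overline X-I(X)$ with the following properties. The measure $I$ depends only on the distribution of $X$, is continuous in the welfare levels and their proportions, vanishes just at perfect equality, and is strictly reduced by Pigou--Dalton transfers. The view satisfies every principle except Interval Invariance. Yet at no distribution on any $W$ with three or more levels does it converge to a non-trivial additive axiology.
\end{restatable}

As the background grows, this view alternates forever between sizes at which it mostly follows total welfare and sizes at which it mostly follows a prioritarian sum. The example also shows that the limit in Theorem~\ref{t:twofactor} can be unavoidably trivial. The other principles are needed as well.

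\begin{restatable}{prop}{IndepProp}\label{p:indep}
For each of the six principles, there is an axiology satisfying the other five for which the conclusion of Theorem~\ref{t:main}(a) or (b) fails on an open, non-empty set of distributions. Nor can Interval Invariance be weakened to invariance under changes of zero alone, or under changes of unit alone.
\end{restatable}

\subsection{Exceptional distributions and absent welfare levels}

Finally, neither of the restrictions mentioned in the introduction can be lifted, even if we add continuity.

\begin{restatable}{prop}{SharpProp}\label{p:sharp}
Each of the following is true of some axiology that satisfies all six principles and has a continuous value function.
\begin{enumerate}[label=(\alph*)]
\item At no rational distribution on three or more levels does it converge, even in same-size comparisons, to a non-constant $f$.
\item At no distribution on $W=\{0,1\}$ does it converge, even in same-size comparisons, to an $f$ with $f(0)\ne f(1)$, if foreground populations may use levels between $0$ and $1$.
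\end{enumerate}
\end{restatable}

Part (a) explains why rounding must be allowed: the exceptional set can contain every distribution that a population realizes exactly. There is no conflict with Theorem~\ref{t:main}, since the rounded versions of $D$ have different distributions as they grow. As for (b), Pareto still gives a one-sided test for foregrounds with levels between $w_0$ and $w_m$. Round the levels in $X$ down to $W$ and those in $Y$ up. If the limit axiology prefers the rounded $X$, then $X+Z\succ Y+Z$ for all large enough backgrounds $Z$.

\section{Conclusion}\label{s:conclusion}

Additivity in typical large worlds follows from six ordinal principles, and from no five of them. Differentiability can be dispensed with, but continuity and inequality aversion are not enough to take its place.

Three questions remain. I have treated only backgrounds with finitely many welfare levels, and a theory for continuous distributions would be welcome. I have not tried to find the best constant $K$ in Theorem~\ref{t:scales}, which would bear on how large a background must be in practice. And although incomplete axiologies need not have a single additive limit, it would be useful to know when they converge to the unanimous verdict of a family of additive axiologies.

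\appendix
\section{Results}

Distances in $\Omega$ are measured in the maximum norm, and $e_i$ is the $i$th coordinate vector. Adding $te_i$ to a distribution moves a proportion $t$ from $w_{i-1}$ to $w_i$. Put
\[
\Delta_i=w_i-w_{i-1},\qquad a=\frac{w_1-w_0}{w_m-w_0}\in(0,1].
\]
Given $D$ and $g\in\RRR^m$, let $f_g$ be the function on $W$ with increments $f_g(w_i)-f_g(w_{i-1})=g_i$ and with $V_{f_g}(D)=0$. If $\|A-nD\|\le r$ and $\rho=r/n\le1/2$, then $\bigl||A|-n\bigr|\le r$, the point $s(A)$ is within $2\rho$ of $s(D)$, and
\begin{equation}\label{eq:dictionary}
g\cdot\bigl(s(A)-s(D)\bigr)=\frac{V_{f_g}(A)}{|A|}=\frac{V_{f_g}(A)}{n}+O(\rho^2).
\end{equation}
I will also use the elementary fact that if $g\ne0$, and $\gamma\cdot h\ge0$ for all rational $h$ with $g\cdot h>0$, then $\gamma$ is a non-negative multiple of $g$.

The first two lemmas are known results in the form needed here.

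\begin{lemma}\label{l:diff}
Let $\varphi$ be a real function, weakly increasing in the coordinatewise order, defined on an open set $O\subset\RRR^m$ or just on its rational points. For almost every $s\in O$ there is a vector $g\ge0$ such that
\[
\varphi(p)-\varphi(q)=g\cdot(p-q)+o(\rho)
\]
as $\rho\to0$, uniformly over $p,q$ in the domain and within $\rho$ of $s$.
\end{lemma}

\begin{proof}
\citet{CC} prove that a coordinatewise weakly increasing function $\RRR^m\to\RRR$ is Fr\'echet differentiable almost everywhere. Cover $O$ by the interiors of countably many closed boxes in $O$ with rational corners. On each box, extend $\varphi$ if necessary by taking its supremum over the rational points of the box below the given point. Then extend to $\RRR^m$ by composing with the coordinatewise projection onto the box, and apply their theorem.
\end{proof}

Say that $A$ \emph{dominates} $B$ if $|A|=|B|$ and, for each $k$, the $k$ worst off in $A$ have at least as much total welfare as the $k$ worst off in $B$. Equivalently, $|A|=|B|$ and $V_u(A)\ge V_u(B)$ for every weakly increasing concave $u$ \citep{Shorrocks}.

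\begin{lemma}\label{l:lorenz}
Given Pareto and Pigou--Dalton, if $A$ dominates $B$ then $A\wk B$.
\end{lemma}

\begin{proof}
Raise the best-off member of $B$ until the totals agree. Dominance is preserved, and $A$ can then be reached by finitely many Pigou--Dalton transfers \citep[\S2.19]{HLP}.
\end{proof}

The next lemma constructs the measuring rod.\footnote{Obtaining a one-way numerical representation from invariance, without continuity, is in the spirit of \citet{Roberts}.} Assume the first four principles for populations of equal size. Let $\XX$ be the set of $n$-person populations whose support is exactly $W$. Alternatively, if Replication holds for equal sizes, let $\XX$ be the set of rational points of $\Omega$. In that case we compare any two distributions with rational proportions by scaling them to a common size, and Replication makes the choice of size irrelevant. Let $\Lambda_t$ replace each welfare level $w$ by $w_0+e^t(w-w_0)$.

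\begin{lemma}\label{l:gauge}
There is a partition of $\XX$ into classes, each specified by an interval of values of $s_1$, and a function $\varphi\colon\XX\to\RRR$, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item If $P,Q$ lie in different classes and $s_1(P)>s_1(Q)$, then $P\succ Q$.
\item Within a class, $\varphi$ is weakly increasing in $s$, and $\varphi(P)>\varphi(Q)$ implies $P\succ Q$.
\item Within a class, if $s(P)=s(Q)+he_1$ with $h>0$, then $\varphi(P)-\varphi(Q)\ge\log(1+ah)$.
\item If $s(P)=s(Q)+he_i$ with $h>0$ and $i\ge2$, then $\varphi(P)-\varphi(Q)\le h/(aq)$, where $q$ is the proportion of $Q$ at $w_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\Lambda_t$ preserve comparisons, $\Lambda_t\Lambda_u=\Lambda_{t+u}$, and $\Lambda_tP$ strictly improves with $t$ for $P\in\XX$. With $t_0=\log(1/a)$, the map $\Lambda_{t_0}$ lifts everyone above $w_0$ to at least $w_m$. So by Pareto,
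\begin{equation}\label{eq:stretch}
s_1(P)\ge s_1(Q)\implies\Lambda_{t_0}P\wk Q .
\end{equation}
Put $P,Q$ in the same class if $\Lambda_tP\wk Q$ and $\Lambda_uQ\wk P$ for some $t,u$. This is an equivalence relation. If $P,Q$ are so related and $s_1(P)\ge s_1(R)\ge s_1(Q)$, then $\Lambda_{t_0}R\wk Q$ and $\Lambda_{t_0+u}Q\wk\Lambda_{t_0}P\wk R$. So $R$ is in their class, and classes are specified by intervals. If (i) failed, we would have $Q\wk P$, and \eqref{eq:stretch} would put $P,Q$ in one class.

Choose a base point $P_0$ in each class, and for $P$ in that class define
\[
\varphi(P)=\sup\{t:P\wk\Lambda_tP_0\}.
\]
This is finite, since $\Lambda_tP\wk P_0$ and $\Lambda_uP_0\wk P$ give $-t\le\varphi(P)\le u$. By invariance and transitivity, within a class,
\begin{equation}\label{eq:shift}
P\wk\Lambda_uQ\implies\varphi(P)\ge\varphi(Q)+u .
\end{equation}
The case $u=0$, with Pareto and Completeness, gives (ii).

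For (iii), let $e^u=1+ah$, and compare $P$ and $\Lambda_uQ$ with $Q$, rank by rank. The gains in $P$ amount to $h\Delta_1$ per head of population, and all go to ranks at which $Q$ has welfare $w_0$. The gains in $\Lambda_uQ$ amount to at most $ah(w_m-w_0)=h\Delta_1$ per head, and all go to higher ranks. So $P$ dominates $\Lambda_uQ$, and Lemma~\ref{l:lorenz} and \eqref{eq:shift} apply.

For (iv), $P$ and $Q$ have the same $s_1$ and so the same class. Let $e^u=1+h/(aq)$. In $\Lambda_uQ$ no rank loses, and the ranks at which $Q$ has welfare $w_1$ share equally in a gain of $h(w_m-w_0)$ per head of population. The gains in $P$ amount only to $h\Delta_i$, and they go either to the top of that group of ranks, equally (if $i=2$), or to higher ranks. So $\Lambda_uQ$ dominates $P$. Hence $Q\wk\Lambda_{-u}P$, and $\varphi(P)-\varphi(Q)\le u\le h/(aq)$.
\end{proof}

\TwoFactorThm*

\begin{proof}
The first claim is Lemma~\ref{l:diff}. Let $g$ be the gradient of $H$ at $D$, so that the stated weighting function is $f=\alpha H(D)+f_g$. Take $A,B,n,r$ as in the definition of strong convergence, and let $\rho=r/n\to0$. This forces $n\to\infty$. Summing $\log G(k+1)-\log G(k)=(\alpha+o(1))/k$ between $n$ and $|A|$, and using \eqref{eq:dictionary}, we have uniformly
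\[
\frac{G(|A|)}{G(n)}=1+\alpha\frac{|A|-n}{n}+o(\rho),\qquad
H(s(A))=H(D)+\frac{V_{f_g}(A)}{n}+o(\rho).
\]
Multiplying, and subtracting the corresponding expression for $B$, gives
\[
\frac{V(A)-V(B)}{G(n)}=\frac{V_f(A)-V_f(B)}{n}+o(\rho).
\]
If $V_f(A)-V_f(B)>\eps r$, this is positive once $\rho$ is small enough.
\end{proof}

\MainThm*

\begin{proof}[Proof of (a)]
Apply Lemma~\ref{l:gauge} to the rational points of $\Omega$. I claim that for almost every $s=s(D)$ there is a vector $g\ge0$, with $g_1>0$, such that:
\begin{quote}
$(*)$\quad For each $\eps>0$ and all sufficiently small $\rho>0$, if $P,Q$ are rational points within $\rho$ of $s$ and $g\cdot(P-Q)>\eps\rho$, then $P\succ Q$.
\end{quote}
For each class, take the interior of the convex hull of its $s_1$-values. The non-empty sets obtained are disjoint open intervals, so there are countably many. Let $U$ be their union.

If $J$ is one of these intervals, all rational points of the open set $\{s\in\Omega:s_1\in J\}$ belong to one class. At almost every point of this set, Lemma~\ref{l:diff} supplies a gradient $g\ge0$ for $\varphi$. Lemma~\ref{l:gauge}(iii) gives $g_1\ge a$, and Lemma~\ref{l:gauge}(ii) gives $(*)$.

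For almost every $s$ with $s_1\notin U$, the set $U$ has density zero at $s_1$, by the Lebesgue density theorem and Fubini's theorem. Take $g=e_1$. If $P,Q$ as in $(*)$ belonged to one class, then $U$ would contain an interval of length $\eps\rho$ within $\rho$ of $s_1$. For small $\rho$ this is impossible. So they belong to different classes, and $P\succ Q$ by Lemma~\ref{l:gauge}(i). This proves the claim.

Let $f=f_g$. It is weakly increasing, with $f(w_1)>f(w_0)$. By \eqref{eq:dictionary}, $(*)$ implies strong convergence to $f$ in same-size comparisons.

For concavity, take $1\le i<m$ and positive rationals $x,y$ with $x\Delta_i\ge y\Delta_{i+1}$. Let $h=xe_i-ye_{i+1}$. For small rational $t>0$, choose a rational point $P_t$ within $t$ of $s$. In passing from $P_t$ to $P_t+th$, the gains occur at lower ranks than the losses and are at least as large in total. So $P_t+th\wk P_t$ by Lemma~\ref{l:lorenz}. By $(*)$ we cannot then have $g\cdot h<0$. Letting $x/y$ decrease to $\Delta_{i+1}/\Delta_i$ gives $g_i/\Delta_i\ge g_{i+1}/\Delta_{i+1}$.
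\end{proof}

\begin{proof}[Proof of (b)]
For rational $P,Q\in\Omega$ and positive rationals $x,y$, compare the fractional populations $xP$ and $yQ$ by multiplying both by an integer that clears denominators. By Replication this gives a complete, transitive ranking, which is unchanged when $x$ and $y$ are multiplied by a common factor.

By Size Monotonicity, $xP$ is monotonic in $x$. Moreover it is either strictly monotonic or constant in value. For if two different multiples of $P$ are equally good, then $xP$ and $P$ are equally good for some $x>1$. Hence so are all $x^kP$ with $k\in\ZZZ$, and monotonicity covers the multiples in between.

Call $P,Q$ \emph{commensurable} if $xP\wk Q$ and $yQ\wk P$ for some $x,y$. This is an equivalence relation. If $P\wk R\wk Q$ and $P,Q$ are commensurable, then $R$ is commensurable with both. Let $O$ be the union of all open boxes in $\Omega$ whose rational points are pairwise commensurable. Countably many of these boxes cover $O$. We treat points inside and outside $O$ separately, always assuming that $(*)$ holds, with $f=f_g$.

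\emph{Inside $O$.} Fix one such box and a rational point $P_0$ in it. If all multiples of $P_0$ were equally good, every $P$ commensurable with $P_0$ would be exactly as good as $P_0$, contrary to Pareto. So $yP_0$ strictly improves with $y$, in which case put $\sigma=1$, or strictly worsens, in which case put $\sigma=-1$. For rational $P$ in the box, define
\[
\Psi(xP)=\sup\{\sigma\log y:xP\wk yP_0\}.
\]
Commensurability and strict monotonicity make this finite. Replication gives $\Psi(xP)=\Psi(P)+\sigma\log x$. Also $xP\wk yQ$ implies $\Psi(xP)\ge\Psi(yQ)$. So $\Psi(P)$ is weakly increasing in $s(P)$, and a strictly greater value of $\Psi$ implies strict betterness.

At almost every $s$ in the box, Lemma~\ref{l:diff} supplies a gradient $\gamma$ for $P\mapsto\Psi(P)$. If $h$ is rational and $g\cdot h>0$, then $(*)$ gives $P_t+th\succ P_t$ for small $t$, with $P_t$ as above. So $\gamma\cdot h\ge0$. It follows that $\gamma=\kappa g$ for some $\kappa\ge0$. For $A,B$ as in the definition of strong convergence, \eqref{eq:dictionary} now yields
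\[
\Psi(A)-\Psi(B)=\frac{\kappa\bigl(V_f(A)-V_f(B)\bigr)+\sigma\bigl(|A|-|B|\bigr)}{n}+o(\rho).
\]
This proves strong convergence to $\kappa f+\sigma$.

\emph{Outside $O$.} At almost every $s\notin O$, the set $O$ has density zero. I show that the axiology then converges strongly to $f$ itself. Suppose $V_f(A)-V_f(B)>\eps r$, and write $P=s(A)$ and $Q=s(B)$. For small $\rho$, \eqref{eq:dictionary} gives $g\cdot(P-Q)>\eps\rho/2$. Let $C$ be the open cube centred at $(P+Q)/2$ with half-side $\rho\min\{1,\eps/(8\sum_ig_i)\}$. Each $R\in C$ is within $3\rho$ of $s$ and satisfies
\[
g\cdot(P-R)>\eps\rho/8,\qquad g\cdot(R-Q)>\eps\rho/8 .
\]
So for small $\rho$, $(*)$ gives $P\succ R\succ Q$ for all rational $R\in C$. If $P,Q$ were commensurable, we would have $C\subset O$. For small $\rho$ this contradicts density zero, since the side of $C$ is a fixed multiple of $\rho$. Thus $P\succ Q$, and they are not commensurable. But $B\wk A$ would mean $(|B|/|A|)Q\wk P$, making them commensurable. Hence $A\succ B$.

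In both cases the limiting weighting function is non-zero, because $f$ is non-constant.
\end{proof}

\SampleThm*

\begin{proof}
For populations $X,Y$ supported on $W$ and a positive integer $N$, let $E(X,Y,N)$ be the set of $s\in\Omega$ such that $X+Z\succ Y+Z$ for every $Z$ supported on $W$ with $|Z|\ge N$ and $s(Z)$ within $1/|Z|$ of $s$. It is obtained from $\Omega$ by removing countably many cubes, so it is measurable. There are countably many such sets. Almost every $D$ is therefore a point of strong convergence and also a density point of each such set to which it belongs. Fix such a $D$.

Suppose $V_{f_D}(X)>V_{f_D}(Y)$. By strong convergence, $D$ lies in $E=E(X,Y,N)$ for some $N$. For $n\ge N$, call an $n$-person population $Z$ \emph{bad} if $X+Z\not\succ Y+Z$. The open cubes of side $1/n$ centred at the points $s(Z)$, for bad $Z$, are pairwise disjoint and miss $E$. Since $E$ has density one at $D$, for each fixed $L$ only $o(n^{m/2})$ bad populations have $s(Z)$ within $L/\sqrt n$ of $D$. By Stirling's formula, each of them has probability $O(n^{-m/2})$. By Chebyshev's inequality, $s(Z_n)$ is farther than $L/\sqrt n$ from $D$ with probability at most $m/(4L^2)$. Let $n\to\infty$ and then $L\to\infty$. For the same-size version, consider only pairs with $|X|=|Y|$.
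\end{proof}

\ScalesThm*

\begin{proof}
All constants below depend only on $W$ and $\eps$. We may assume $n$ is large, since for bounded $n$ there are boundedly many scales. Identify an $n$-person population $A$ with the lattice point $z(A)=ns(A)$. A \emph{cube} of side $\ell=2^j$ is a set $z+\{0,\dots,\ell-1\}^m$ with $z\in\ell\ZZZ^m$. Its \emph{closure} is $z+\{0,\dots,\ell\}^m$.

Choose $\eta>0$ so small that, for large $n$, all but a fraction $\eps/3$ of the populations have at least $5\eta n$ people at each level. Choose $J$ with $\eta n\le2^J<2\eta n$. We work within the cubes of side $2^J$ that contain such a population. Throughout their closures there are at least $\eta n$ people at each level.

Take $\varphi$ from Lemma~\ref{l:gauge} for $n$-person populations and multiply it by $n$. Add a constant on each class so that every value on a higher class exceeds every value on a lower class by at least $1$. This is possible because $\XX$ is finite. Now $\varphi(A)>\varphi(B)$ always implies $A\succ B$. With $L=1/(a\eta)$, we have within our closed cubes
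\begin{equation}\label{eq:increments}
\varphi(z+e_1)-\varphi(z)\ge a/2,\qquad 0\le\varphi(z+e_i)-\varphi(z)\le L\quad(i\ge2).
\end{equation}
For a cube $Q$, let $v_i(Q)$ be the average of $\varphi(z+e_i)-\varphi(z)$ over $z\in Q$. Consider a row of adjacent cubes $Q'$ of side $\lambda$ in direction $i$. By telescoping, $\lambda\sum v_i(Q')$ is the difference between the averages of $\varphi$ on the two end faces of the row, which lie in the closures of its first and last cubes.

Choose an integer $d$ with $2m2^{-d}\le\eps/3$. To the scale $r$ associate the cubes $Q$ of side $\ell=2^dr$, each divided into subcubes $Q'$ of side $\lambda=2^{-b}\ell$. Call $Q$ \emph{good} if either
\begin{enumerate}[label=(\Roman*),nosep]
\item $v_1(Q')\ge R$ for all its subcubes, or
\item $|v_i(Q')-v_i(Q)|\le\tau$ for all its subcubes and all $i$.
\end{enumerate}
The constants $b$, $R$, and $\tau\le1$ are chosen in the next step.

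\emph{On a good cube, the required implication holds for all $A,B\in Q$.} In case (I), let $f(w_0)=0$ and let $f=1$ elsewhere, so that $V_f=z_1$. Take $b$ large enough that $\lambda\le\eps r/4$. If $z_1(A)-z_1(B)>\eps r$, some row of subcubes in direction $1$, of length at least $\eps r/2$, has both end faces between the levels $z_1(B)$ and $z_1(A)$. By \eqref{eq:increments}, $\varphi$ increases with $z_1$ and varies by at most $mL\ell$ on each slice of $Q$ with $z_1$ constant. So
\[
\varphi(A)-\varphi(B)\ge R\eps r/2-2mL\ell,
\]
which is positive if we choose $R>4mL2^d/\eps$.

In case (II), write $v=v(Q)$. The same two facts show that $\varphi$ varies by at most $\lambda(v_1(Q')+2mL)$ on the closure of a subcube $Q'$. Suppose $z,z'\in Q$ differ only in coordinate $i$. Use the row of subcubes from the one containing $z$ to the one containing $z'$. Its length is at most $\ell$ and is within $2\lambda$ of $|z'_i-z_i|$. We obtain
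\[
\bigl|\varphi(z')-\varphi(z)-v_i(z'_i-z_i)\bigr|\le\tau\ell+C\lambda(1+v_1),
\]
where $C$ depends only on $m$ and $L$. Let $S=\sum_iv_i\ge v_1\ge a/2$, and let $f$ have increments $v_i/S$. Changing one coordinate at a time gives
\[
\Bigl|\frac{\varphi(A)-\varphi(B)}{S}-\bigl(V_f(A)-V_f(B)\bigr)\Bigr|
\le m\Bigl(\frac{2\tau}{a}+C2^{-b}\Bigl(1+\frac2a\Bigr)\Bigr)2^dr .
\]
For small $\tau$ and large $b$ this is at most $\eps r$, as required.

\emph{Most cubes are good at most scales.} Define the convex function
\[
\Theta(v)=e^{-v_1}+v_2^2+\dots+v_m^2 .
\]
The \emph{defect} of $Q$ is the average of $\Theta(v(Q'))$ over its subcubes, minus $\Theta(v(Q))$. Write $v=v(Q)$, $v'=v(Q')$, and $t=v'_1-v_1$. Since $v$ is the average of the $v'$, the defect is the average of the non-negative quantities
\begin{equation}\label{eq:defect}
e^{-v_1}(e^{-t}-1+t)+\sum_{i\ge2}(v'_i-v_i)^2 .
\end{equation}
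If the defect is at most $\xi$, each of these is at most $2^{bm}\xi$. I claim that $Q$ is then good, provided $\xi$ is small enough. Suppose (I) fails, so that some subcube has $v'_1<R$. If $v_1>R+1$, then $t<-1$ for that subcube, and the first term in \eqref{eq:defect} is
\[
e^{-v'_1}\bigl(1-e^t(1-t)\bigr)\ge e^{-R}(1-2/e).
\]
Small $\xi$ rules this out. So $v_1\le R+1$, and for every subcube $e^{-t}-1+t\le e^{R+1}2^{bm}\xi$ and $(v'_i-v_i)^2\le2^{bm}\xi$ for $i\ge2$. For small $\xi$ this gives (II).

Let $E_j$ be the average of $\Theta(v(Q))$ over our cubes of side $2^j$. By \eqref{eq:increments}, $0\le E_j\le1+mL^2$. The average defect of those cubes is $E_{j-b}-E_j\ge0$, and
\[
\sum_{j=b}^J(E_{j-b}-E_j)\le b(1+mL^2).
\]
So the average defect exceeds $\xi\eps/3$ for at most $3b(1+mL^2)/(\xi\eps)$ values of $j$. For every other $j$ between $b$ and $J$, all but a fraction $\eps/3$ of the cubes are good. Only boundedly many scales $r=2^{j-d}\le n$ have $j<b$ or $j>J$.

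Finally, by the choice of $d$, all but a fraction $\eps/3$ of the points $Z$ in a cube are such that every $A$ with $\|A-Z\|\le r$ lies in that same cube. The three exceptional fractions sum to at most $\eps$.
\end{proof}

The counterexamples share a method. Fix a background type $T$ and a finite set $W'\supseteq W$ of levels available to the foreground; $W'=W$ unless stated otherwise. A \emph{change} is an integer-valued function on $W'$ whose values sum to zero. Call $u\colon W'\to\RRR$ \emph{recurrent} if, for every change $h$ with $V_u(h)>0$, there are populations $Y$ and $Y+h$ supported on $W'$ such that $Y+h+Z\succ Y+Z$ for arbitrarily large $Z\in T$.

\begin{lemma}\label{l:recurrent}
Suppose $u$ and $v$ are recurrent, and $1,u,v$ are linearly independent on $W'$. If the axiology converges to $f$ relative to $T$, in same-size comparisons of populations supported on $W'$, then $f$ is constant on $W'$.
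\end{lemma}

\begin{proof}
If $V_u(h)>0$, recurrence and convergence rule out $V_f(h)<0$. So $f$ is a multiple of $u$ plus a constant. Likewise it is a multiple of $v$ plus a constant. By independence both multiples are zero.
\end{proof}

\begin{lemma}\label{l:singular}
There are increasing bijections $c_1,c_2\colon\RRR\to\RRR$, fixing every integer, with the following property. Let $u,v$ be functions on $W$. Suppose that populations of equal size, supported on $W$ and with distributions near $D$, are ranked by
\[
c_1\bigl(V_u(X)/|X|\bigr)+c_2\bigl(V_v(X)/|X|\bigr).
\]
Then $u$ and $v$ are both recurrent, relative to every background type for $D$.
\end{lemma}

\begin{proof}
We construct two singular functions by unequal subdivision, in the manner of \citet{Salem}, but at alternating scales. Put $\ell_0=1$ and $\ell_j=4^{-j}\ell_{j-1}$. Start with probability mass $1$ on $[0,1)$ for each of two measures $\mu_1,\mu_2$. At stage $j\ge1$, cut each existing interval into $4^j$ pieces of length $\ell_j$.

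If $j$ is odd, divide the $\mu_2$-mass of each interval equally among its pieces. Choose $\eps_j>0$ smaller than the $\mu_2$-mass of every stage-$j$ piece. Give a proportion $1-\eps_j$ of the $\mu_1$-mass of each interval to its first piece, which I call \emph{heavy}, and divide the rest equally among its other pieces. If $j$ is even, exchange the roles of the two measures.

Every piece has positive mass, and the largest mass tends to zero because each measure is divided equally infinitely often. So the construction defines continuous, strictly increasing distribution functions $c_1,c_2$. Extend them, and the subdivision, periodically, with $c_i(x+1)=c_i(x)+1$.

Let $h$ be a change with $V_v(h)>0$. Choose $Y$ so that $Y+kh$ is a population for $k=0,1,2,3$. For odd $j$, choose $Z_j\in T$ of size $2^j/\ell_{j-1}+O(1)$. The four populations $A_k=Y+kh+Z_j$ have a common size $n$, and as $j\to\infty$,
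\[
n\ell_j\to0,\qquad n\ell_{j-1}\to\infty .
\]
Each step from $A_k$ to $A_{k+1}$ raises the argument of $c_2$ by $V_v(h)/n$. For large $j$ this exceeds $2\ell_j$, so the step covers a whole stage-$j$ piece and $c_2$ rises by more than $\eps_j$.

The argument of $c_1$ moves in steps of $V_u(h)/n$. If this is zero, $c_1$ does not change. Otherwise, for large $j$, the three steps together span less than $\ell_{j-1}/2$ and so meet at most one heavy stage-$j$ piece. The middle step is longer than $\ell_j$, so that piece cannot meet both the first step and the third. On a step that it misses, $c_1$ changes by at most $\eps_j$.

Hence $A_1\succ A_0$ or $A_3\succ A_2$ for every large odd $j$. One of these holds infinitely often, so $v$ is recurrent. Using even $j$ shows that $u$ is recurrent.
\end{proof}

\FalseThm*

\begin{proof}
Let $u(w)=w$ and $v(w)=-e^{-w}$, and define
\[
V^*(X)=c_1(\overline X)+c_2\bigl(V_v(X)/|X|\bigr).
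\]
This is continuous and depends only on the distribution. It is strictly increased by raising someone's welfare and, since $v$ is strictly concave, by Pigou--Dalton transfers. So the ranking satisfies the five principles other than Interval Invariance.

The function $\theta(t)=c_1(t)+c_2(v(t))$ is an increasing bijection of $\RRR$. Put $V=\theta^{-1}\circ V^*$ and $I(X)=\overline X-V(X)$. Transfers strictly reduce $I$. By Jensen's inequality $I\ge0$, with equality just when everyone has the same welfare.

On any three levels, $1,u,v$ are linearly independent. By Lemmas~\ref{l:recurrent} and~\ref{l:singular}, any limiting $f$ is constant on $W$. The constant cannot be positive, since adding someone at $w_0$ to a population supported on $W$ never raises $V^*$. It cannot be negative, since adding someone at $w_m$ never lowers $V^*$. So $f=0$ on $W$.
\end{proof}

For the remaining proofs, let $M(X)$ be the expected minimum of two independent draws from $X$. This is the generalized Gini value with $c(p)=p^2$.

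\IndepProp*

\begin{proof}
Take $W=\{1,2,3\}$. Let $u(w)=w$, and let $v$ have increments $2s_i(D)$. Then $1,u,v$ are independent. For a fixed change $h$ applied to a population of size $n$ with distribution tending to $D$, average welfare changes by $V_u(h)/n$ and $M$ changes by $(V_v(h)+o(1))/n$.

\emph{Completeness.} Let $X\wk Y$ just when $\overline X\ge\overline Y$ and $M(X)\ge M(Y)$. If $f$ were a non-constant same-size limit, then $V_f(h)>0$ would imply both $V_u(h)\ge0$ and $V_v(h)\ge0$. So $u$ and $v$ would both be affine functions of $f$, contrary to independence.

\emph{Pareto.} Let all populations be equally good.

\emph{Pigou--Dalton.} Use the formula $R_c$, dropping the requirement of convexity, with $c(p)=c_1(2p)/2$ for $p\le1/2$ and $c(p)=c_2(2p)/2$ for $p\ge1/2$. Where $s_2<1/2<s_1$, this ranks populations by $c_1(2s_2)+c_2(2s_1)$. The arguments $2s_2$ and $2s_1$ are the averages of the functions $(0,0,2)$ and $(0,2,2)$ on $W$, so Lemmas~\ref{l:recurrent} and~\ref{l:singular} apply.

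\emph{Interval Invariance.} Rank first by the lowest welfare level $x_0$. Break ties by applying $V^*$ after subtracting $x_0$ from every level. This ranking is invariant under changes of zero. Alternatively, break ties by applying $V^*$ after dividing every level by $|x_0|$, or by average welfare if $x_0=0$. That ranking is invariant under changes of unit. Both satisfy Pareto and Pigou--Dalton, since the relevant improvements either raise $x_0$ or leave it fixed and raise the tie-breaking value. Large backgrounds fix $x_0=1$, and Lemmas~\ref{l:recurrent} and~\ref{l:singular} apply as in Theorem~\ref{t:false}.

\emph{Replication.} Rank first by size, larger being better. Break ties by average welfare at even sizes and by $M$ at odd sizes. Since we can choose the parity of $|Y|$, both $u$ and $v$ are recurrent.

\emph{Size Monotonicity.} Rank first by the highest power of $2$ dividing the size, and then by average welfare. If a limiting weighting function were non-zero at $w$, then $1_w+Z$, $2\cdot1_w+Z$, $3\cdot1_w+Z$ would be strictly monotonic in value for large $Z$. But every population of even size is better than every population of odd size.
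\end{proof}

\SharpProp*

\begin{proof}[Proof of (a)]
Enumerate the rationals in $(0,1)$ as $q_1,q_2,\dots$, and use $R_c$ with
\[
c(p)=\sum_{k\ge1}2^{-k}\,\frac{\max(p-q_k,0)}{1-q_k}.
\]
This is a convex increasing bijection of $[0,1]$. At each rational $p\in(0,1)$, its one-sided derivatives satisfy $0<c'_-(p)<c'_+(p)<\infty$.

Let $s=s(D)$ be rational, and choose a sign for each coordinate. Given a change $h$, let $Y$ be a large multiple of a population with support $W$ whose $i$th coordinate lies strictly on the chosen side of $s_i$, for every $i$. Since $\|Z-|Z|D\|$ is bounded on $T$, the coordinates of $s(Y+Z)$ and $s(Y+h+Z)$ also lie on the chosen sides, and within $O(1/|Z|)$ of $s$. Hence
\[
|Y+Z|\bigl(R_c(Y+h+Z)-R_c(Y+Z)\bigr)\to V_u(h),
\]
where $u$ has increments $\Delta_ic'_\pm(s_i)$ with the chosen signs. So every such $u$ is recurrent. Take all signs positive, and then reverse only the first. Since $m\ge2$, the two vectors of increments are not proportional, and Lemma~\ref{l:recurrent} applies.
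\end{proof}

\begin{proof}[Proof of (b)]
Let $N_1(X)$ be the average welfare after every level in $X$ is capped at $M(X)$. Let $N_2(X)$ be the value of $M$ after every level is capped at $\overline X$. Use the value function
\[
V(X)=\overline X+\min\{N_1(X),N_2(X)\}.
\]
Both average welfare and $M$ respect dominance. Capping at a fixed level preserves dominance, and raising the cap lowers no one's welfare. So $N_1$ and $N_2$ respect dominance. All these quantities are continuous, depend only on the distribution, and commute with increasing affine maps. The term $\overline X$ makes Pareto improvements strict. So all six principles hold.

Let $D(1)=p$ and $W'=\{0,p^2,p,1\}$. For a population $A$ supported on $W'$, let $S(y)$ be the proportion with welfare above $y$. Then
\[
\overline A=\int_0^1S,\qquad M(A)=\int_0^1S^2,\qquad N_1(A)=\int_0^{M(A)}S,\qquad N_2(A)=\int_0^{\overline A}S^2 .
\]
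Let $A=X+Z$ have size $n$, with $X$ fixed and $Z\in T$. Then $S=p+O(1/n)$ uniformly on $[0,1)$, and expanding the integrals gives
\[
N_i(A)=\frac{V_{f_i}(A)}{n}-2p^3+O(n^{-2}),
\]
where
\[
f_1(w)=2p^2w+\min(w,p^2),\qquad f_2(w)=p^2w+2p\min(w,p).
\]
The difference $f_1-f_2$ vanishes at $0$ and $1$, so $V_{f_1-f_2}(A)=V_{f_1-f_2}(X)$. It equals $p^2(1-p)^2>0$ at $p^2$, and $-p^2(1-p)<0$ at $p$. Given a change $h$, we can therefore make $N_1$ the smaller of the two, at both $Y+Z$ and $Y+h+Z$ for all large $Z$, by giving $Y$ enough people at level $p$. We can make $N_2$ the smaller by giving it enough people at $p^2$.

So both $w+f_1(w)$ and $w+f_2(w)$ are recurrent. They agree at $0$ and at $1$, take different values at these two points, and disagree with each other at $p$. Together with the constant function they are therefore independent, and Lemma~\ref{l:recurrent} applies.
\end{proof}

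\begin{thebibliography}{99}

\bibitem[Blackorby et~al.(2005)]{BBD}
Blackorby, C., W.~Bossert, and D.~Donaldson (2005). \emph{Population Issues in Social Choice Theory, Welfare Economics, and Ethics}. Cambridge University Press.

\bibitem[Chabrillac and Crouzeix(1987)]{CC}
Chabrillac, Y. and J.-P. Crouzeix (1987). Continuity and differentiability properties of monotone real functions of several real variables. \emph{Mathematical Programming Study} 30, 1--16.

\bibitem[Deschamps and Gevers(1978)]{DG}
Deschamps, R. and L.~Gevers (1978). Leximin and utilitarian rules: A joint characterization. \emph{Journal of Economic Theory} 17, 143--163.

\bibitem[Dorronsoro(1985)]{Dorronsoro}
Dorronsoro, J.~R. (1985). A characterization of potential spaces. \emph{Proceedings of the American Mathematical Society} 95, 21--31.

\bibitem[Hardy et~al.(1934)]{HLP}
Hardy, G.~H., J.~E. Littlewood, and G.~P\'olya (1934). \emph{Inequalities}. Cambridge University Press.

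\bibitem[Li and Naor(2012)]{LN}
Li, S. and A.~Naor (2012). Discretization and affine approximation in high dimensions. arXiv:1202.2567.

\bibitem[Machina(1982)]{Machina}
Machina, M.~J. (1982). `Expected utility' analysis without the independence axiom. \emph{Econometrica} 50, 277--323.

\bibitem[Roberts(1980)]{Roberts}
Roberts, K.~W.~S. (1980). Interpersonal comparability and social choice theory. \emph{Review of Economic Studies} 47, 421--439.

\bibitem[Salem(1943)]{Salem}
Salem, R. (1943). On some singular monotonic functions which are strictly increasing. \emph{Transactions of the American Mathematical Society} 53, 427--439.

\bibitem[Shorrocks(1983)]{Shorrocks}
Shorrocks, A.~F. (1983). Ranking income distributions. \emph{Economica} 50, 3--17.

\bibitem[Spears and Budolfson(2021)]{SB}
Spears, D. and M.~Budolfson (2021). Repugnant conclusions. \emph{Social Choice and Welfare} 57, 567--588.

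\bibitem[Tarsney and Thomas(2020)]{TT}
Tarsney, C. and T.~Thomas (2020). Non-additive axiologies in large worlds. GPI Working Paper 9-2020, arXiv:2010.06842. A later version appears in \emph{Ergo}.

\bibitem[Weymark(1981)]{Weymark}
Weymark, J.~A. (1981). Generalized Gini inequality indices. \emph{Mathematical Social Sciences} 1, 409--430.

\end{thebibliography}
\end{document}
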